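# Rank gradient detects fibering: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeBlois, Friedl and Vidussi proved that a primitive cohomology class on a 3-manifold is fibered if and only if its cyclic covers have rank gradient zero. Their proof rests on geometrization and on Wise's separability theorems. We give a short proof whose only inputs from 3-manifold topology are Stallings' fibration theorem and the tools behind it. The proof treats all manifolds at once and gives an explicit lower bound on the rank.

## 1. The theorem

Let $M$ be a compact, connected, orientable 3-manifold with no spherical boundary components. Let $\Pi=\pi_1(M)$ and let $\phi\colon\Pi\to\mathbb Z$ be an epimorphism. It is *fibered* if it is induced by a fibration $M\to S^1$. Write $\operatorname{rk}$ for the least number of generators of a group, and set
$$\Pi_n=\phi^{-1}(n\mathbb Z),\qquad \operatorname{rg}(M,\phi)=\liminf_{n\to\infty}\frac{\operatorname{rk}\Pi_n}{n}.$$
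The Thurston norm $\|\phi\|$ is the least value of $\chi_-(\Sigma)=\sum_i\max(0,-\chi(\Sigma_i))$ over properly embedded surfaces $\Sigma$ dual to $\phi$, where the $\Sigma_i$ are the components of $\Sigma$.

**Theorem.** *The following are equivalent:*

1. *$\phi$ is fibered;*
2. *the sequence $\operatorname{rk}\Pi_n$ is bounded;*
3. *$\operatorname{rg}(M,\phi)=0$.*

*More precisely, if $\phi$ is not fibered, then for every $n\ge1$*
$$\operatorname{rk}\Pi_n\ \ge\ 1+\frac{n}{2^{\,3+3\|\phi\|/2}}. \tag{$*$}$$

### Earlier proofs

The equivalence is the main theorem of DeBlois, Friedl and Vidussi [DFV], including their extension to boundary of higher genus. Two approaches to it were known.

* **Separability.** The general proof in [DFV] uses the vanishing theorem for twisted Alexander polynomials [FV1], which depends on geometrization and on Wise's work. One can avoid the polynomials by combining the separability of embedded surface subgroups [PW] with the argument of [FV2, §2], but the deep input remains.
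* **Acylindricity.** For closed hyperbolic $M$, a second proof in [DFV] combines the theory of quasi-Fuchsian groups, the finite height of quasiconvex subgroups, and Weidmann's acylindrical accessibility theorem [We]. In that case DeBlois [De] used characteristic submanifold theory to show $\operatorname{rk}\Pi_n\ge(n-1)/(7\|\phi\|+2)$. In general the relevant tree action is not acylindrical. For instance, the longitude of a knot fixes a whole line.

### What is new

The proof below uses no separability, hyperbolic geometry, JSJ theory or accessibility theorem. It has two steps, both proved in full.

* Chains of intersections of conjugates of an embedded surface group have bounded length (§3).
* For a group acting on a tree, such a chain bound gives a lower bound on rank, by folding (§4).

To my knowledge, this is the first proof of the general case that avoids separability, and $(*)$ is the first explicit bound valid for all $M$. For closed hyperbolic $M$, DeBlois's bound depends much better on $\|\phi\|$.

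Several ideas are borrowed. Decreasing chains of subsurfaces are familiar from characteristic submanifold theory [BCSZ, De]. Folding is due to Stallings; see [BF]. Proposition 3 is modelled on Linnell's inequality for finite edge groups [Li] and on Dunwoody's folding proof of it [Du]. The weight "2 to the length of a chain" appears in Hill [Hi]. His bound in terms of rank needs a family of finite height that is closed under taking subgroups, which excludes infinite cyclic groups. Here we need only intersections of edge stabilizers, and inequality (3) below is what makes this possible.

## 2. Classical tools

A connected subspace *carries* a space if its inclusion is surjective on $\pi_1$. We use three facts.

**(L) The loop theorem** [He, Chapters 4 and 6]. A compact, two-sided, properly embedded surface in a 3-manifold can be made $\pi_1$-injective on each component by finitely many compressions along discs in the interior. Also, by van Kampen's theorem, cutting along a two-sided properly embedded surface with $\pi_1$-injective components gives $\pi_1$-injective pieces.

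**(P) Stallings' product theorem** [St; He, Chapter 10]. Let $W$ be a compact, connected, orientable 3-manifold with no spherical boundary components. Let $K\subset\partial W$ be a compact connected surface such that $\pi_1K\ne1$ and $\pi_1K\to\pi_1W$ is an isomorphism. Then $(W,K)\cong(K\times I,K\times 0)$.

**(F) Stallings' fibration theorem** [St; He, Chapter 11]. If $\ker\phi$ is finitely generated, then $\phi$ is fibered.

As in [DFV], the Poincaré conjecture [MT] lets us state (P) and (F) without assuming irreducibility. This dependence is unavoidable, since the Theorem implies (F), and (F) implies the Poincaré conjecture.

We use (F) only to know that $\ker\phi$ is infinitely generated when $\phi$ is not fibered. The work lies in passing from there to linear growth of rank. That implication fails for general finitely presented groups [FV2, §4].

## 3. Chains of surface subgroups are short

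For a compact, connected, orientable surface $K$ of genus $g$ with $b$ boundary circles, put $c(K)=3g+b$, except that $c(S^2)=1$. Thus $c(K)\ge1$, with equality exactly when $K$ is simply connected.

If $K'\subset\operatorname{int}K$ is a compact, connected, $\pi_1$-injective subsurface that does not carry $K$, then
$$c(K')<c(K). \tag{1}$$
This is clear if $K'$ is simply connected. Otherwise no complementary component is a disc. So $K$ is built from $K'$ by adding collars, attaching pairs of pants along one circle, and gluing pairs of boundary circles. The last two moves each raise $c$ by one, and at least one of them occurs.

A *core* of a connected surface is a compact connected subsurface whose inclusion is an isomorphism on $\pi_1$.

**Lemma 1.** *Let $N$ be a connected orientable 3-manifold without boundary. Let $F,F'\subset N$ be disjoint, connected, two-sided, $\pi_1$-injective, properly embedded surfaces, possibly noncompact. Suppose that $F$ carries $N$ and $F'$ does not. If $F$ has a core $K$, then $F'$ has a core $K'$ with $c(K')<c(K)$.*

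*Proof.* It suffices to show that $c(K')<c(K)$ for every compact, connected, $\pi_1$-injective subsurface $K'\subset F'$. Indeed, such subsurfaces exhaust $F'$, so by (1) one with the largest value of $c$ is a core. Since $\pi_1K\cong\pi_1N\neq1$, we have $c(K)\ge2$. So we may assume that $K'$ contains an essential loop $\gamma$.

Cut $N$ along $F\cup F'$ and keep a piece $N_0$ adjacent to both surfaces, so that $K,K'\subset\partial N_0$. This piece is $\pi_1$-injective, so both maps $\pi_1K\to\pi_1N_0\to\pi_1N$ are isomorphisms. Hence there is a homotopy $a\colon S^1\times I\to N_0$ from $\gamma$ to a loop in $K$.

We next replace $N_0$ by a compact manifold. (This is an easy case of the relative core theorem [Mc], which we prove directly.) Let $W\subset N_0$ be a compact submanifold that is a neighbourhood of $K\cup K'\cup a(S^1\times I)$. By (L), compress the frontier of $W$ until its components are $\pi_1$-injective in $N_0$. Each compression misses $K\cup K'$, and either adds a 2-handle to $W$ or cuts $W$ along a disc $D$.

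In both cases $\gamma$ remains homotopic into $K$ within $W$. To see this in the second case, make $a$ transverse to $D$. Since $\gamma$ is essential in $N_0$, each circle of $a^{-1}(D)$ bounds a disc in $S^1\times I$. Redefine $a$ on neighbourhoods of the outermost such discs, mapping them into parallel copies of $D$. Then $a$ misses $D$.

So at the end $K$ and $K'$ lie in one component, which we again call $W$. It is $\pi_1$-injective, so both maps $\pi_1K\to\pi_1W\to\pi_1N$ are isomorphisms. Cap off the boundary spheres of $W$ with balls. These spheres miss $K$ and $K'$, which contain essential loops.

By (P), $W=K\times I$ with $K=K\times0$. Therefore $K'$ lies in the interior of
$$K^*=(K\times 1)\cup(\partial K\times I),$$
a copy of $K$ that carries $W$. Since $K'$ is $\pi_1$-injective in $W$ and does not carry $W$, it is $\pi_1$-injective in $K^*$ and does not carry $K^*$. Now (1) gives $c(K')<c(K)$. ∎

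When $\Pi$ acts on a tree, write $\operatorname{St}(x)$ for the stabilizer of a vertex or edge $x$. Call a sequence of edges $e_1,\dots,e_k$ *irredundant* if the groups
$$C_i=\operatorname{St}(e_1)\cap\dots\cap\operatorname{St}(e_i)$$
satisfy $C_1\supsetneq C_2\supsetneq\dots\supsetneq C_k$. The edges need not be adjacent.

Let $S\subset M$ be a compact, connected, two-sided, $\pi_1$-injective, properly embedded surface. Its *dual tree* has an edge for each component of the preimage of $S$ in the universal cover of $M$, and a vertex for each complementary region. A coorientation of $S$ orients this tree $\Pi$-invariantly.

**Lemma 2.** *Every irredundant sequence in the dual tree of $S$ has at most $c(S)$ terms.*

*Proof.* Let $\widetilde M$ be the universal cover of $\operatorname{int}M$. Let $P_i\subset\widetilde M$ be the component of the preimage of $S$ corresponding to $e_i$, and put $F_i=C_i\backslash P_i$.

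For $i<k$, consider the cover $N=C_i\backslash\widetilde M$. The images of $P_i$ and $P_{i+1}$ in $N$ are components of the preimage of $S$. They are $\pi_1$-injective copies of $F_i$ and $F_{i+1}$, with fundamental groups $C_i=\pi_1N$ and $C_i\cap\operatorname{St}(e_{i+1})=C_{i+1}$. The first carries $N$ and the second does not. So they are distinct, hence disjoint, and Lemma 1 applies.

The surface $F_1=\operatorname{int}S$ has a core $K_1\cong S$. By induction each $F_i$ has a core $K_i$, and $c(S)=c(K_1)>\dots>c(K_k)\ge1$. ∎

## 4. A folding inequality

In this section $\Pi$ is any group acting on an oriented tree $T$ with at least one edge, preserving the orientation. We assume that every irredundant sequence has at most $c$ terms.

For a subgroup $U\le\Pi$, let $\ell(U)$ be the greatest length of an irredundant sequence of edges all fixed by $U$. If $U$ fixes no edge, then $\ell(U)=0$. Define the *weight*
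$$w(U)=2^{\ell(U)}.$$
It lies between $1$ and $2^c$, is invariant under conjugation, and depends only on the set of edges fixed by $U$. It does not increase when $U$ grows.

Let $C\le U$. Then
$$w(C)\ge 2w(U)\quad\text{if $C$ fixes an edge that $U$ does not fix,} \tag{2}$$
because that edge can be appended to any irredundant sequence fixed by $U$. Moreover, for every subset $X\subset\Pi$,
$$w(U)-w\langle U,X\rangle\ \le\ w(C)-w\langle C,X\rangle. \tag{3}$$
Indeed, if $C$ and $U$ fix the same edges, the two sides are equal. If $C$ and $\langle C,X\rangle$ fix the same edges, both sides vanish. Otherwise (2), applied twice, gives $w(U)+w\langle C,X\rangle\le w(C)$, which implies (3).

Suppose a subgroup $G\le\Pi$ acts on an oriented graph $\Gamma$ with finite quotient. Writing $G_x$ for the stabilizer of $x$ in $G$, put
$$\beta(\Gamma)=\sum_{e}w(G_e)-\sum_{v}w(G_v),$$
where $e$ and $v$ run over representatives of the $G$-orbits of edges and vertices.

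**Proposition 3.** *Let $G\le\Pi$ be generated by $r\ge1$ elements. Suppose that $G\backslash T$ is finite and that $G_x$ is finitely generated for every vertex or edge $x$ of $T$. Then*
$$\beta(T)\le 2^c\,(r-1).$$

*Proof.* By a *graph over $T$* we mean a connected oriented $G$-graph $\Gamma$ with finite quotient, together with an equivariant surjective map $f\colon\Gamma\to T$ of oriented graphs.

*Step 1: the starting graph.* Let $s_1,\dots,s_r$ generate $G$, and fix a vertex $v$ of $T$. Choose edge paths $p_i$ of positive length from $v$ to $s_iv$ that together visit every $G$-orbit of edges. Backtracking is allowed. In the Cayley graph of $G$, subdivide the edge from $g$ to $gs_i$, map it along $gp_i$, and pull back the orientation of $T$.

This gives a graph $\Gamma_0$ over $T$. The action on $\Gamma_0$ is free and the quotient has Euler characteristic $1-r$. Hence
$$\beta(\Gamma_0)=(r-1)\,w(1)\le2^c(r-1).$$

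*Step 2: folds do not increase $\beta$.* Let $e\neq e'$ be edges of a graph over $T$ with $f(e)=f(e')$ and with a common initial vertex or a common terminal vertex. Let $u,u'$ be their other endpoints, possibly equal. The *fold* identifies $ge$ with $ge'$ and $gu$ with $gu'$ for all $g\in G$. The result is again a graph over $T$.

Identifying two points $x,x'$ of a $G$-set equivariantly has the following effect. If they lie in different orbits, these orbits merge into one with stabilizer $\langle G_x,G_{x'}\rangle$. If $x'=gx$, the stabilizer grows to $\langle G_x,g\rangle$. So the sum of the weights over all orbits drops by
$$\delta(x,x')=\begin{cases}w(G_x)+w(G_{x'})-w\langle G_x,G_{x'}\rangle&\text{if }x'\notin Gx,\\ w(G_x)-w\langle G_x,g\rangle&\text{if }x'=gx.\end{cases}$$
We must show that $\delta(u,u')\le\delta(e,e')$. Note that $G_e\le G_u$ and $G_{e'}\le G_{u'}$.

* If $e'=ge$, then $u'=gu$, and the claim is (3) with $X=\{g\}$.
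* If $e'\notin Ge$ and $u'\in Gu$, then $\delta(u,u')\le w(G_u)\le w(G_e)\le\delta(e,e')$.
* If $e'\notin Ge$ and $u'\notin Gu$, then two applications of (3) give
$$\delta(u,u')\le w(G_e)+w(G_{u'})-w\langle G_e,G_{u'}\rangle\le\delta(e,e').$$

*Step 3: finitely many folds turn $\Gamma_0$ into $T$.* Two distinct vertices with the same image can be identified by finitely many folds. Indeed, a shortest path between them maps to a closed path in a tree, which must backtrack, and folding at that place shortens the path. The same holds for two edges with the same image: identify their initial vertices, then fold if necessary.

By finitely many such identifications, first make $f$ bijective on orbits. Then, for each orbit representative $x$ and each $s$ in a finite generating set of $G_{f(x)}$, identify $x$ with $sx$. Now $f$ is bijective on orbits and preserves stabilizers, so it is an isomorphism.

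Hence $\beta(T)\le\beta(\Gamma_0)\le 2^c(r-1)$. ∎

## 5. Proof of the Theorem

If $\phi$ is fibered, then $\Pi_n$ is generated by the fundamental group of the fiber and one more element. So statement 1 implies statement 2, which clearly implies statement 3. It remains to prove $(*)$ when $\phi$ is not fibered.

**Reduction to a connected surface.** Take a surface $\Sigma$ dual to $\phi$ with $\chi_-(\Sigma)=\|\phi\|$. Compressions preserve the dual class and do not increase $\chi_-$. So by (L) we may assume that the components of $\Sigma$ are $\pi_1$-injective.

Let $Y$ be the graph with an edge for each component of $\Sigma$ and a vertex for each complementary piece. The natural map $\Pi\to\pi_1Y$ is onto, and $\phi$ factors through it. If $\pi_1Y$ has rank at least $2$, then $\Pi_n$ maps onto a subgroup of index $n$ in this free group. That subgroup has rank at least $n+1$, and $(*)$ follows.

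Otherwise $\phi$ induces an isomorphism $\pi_1Y\to\mathbb Z$. Then $\pm\phi$ counts signed passages through any one edge of the unique cycle of $Y$. The corresponding component $S$ of $\Sigma$ is therefore by itself dual to $\pm\phi$. If $S$ has genus $g$ and $b$ boundary circles, then $2g+b\le\|\phi\|+2$, so
$$c(S)\le 3+\tfrac32\|\phi\|.$$

**The count.** Let $T$ be the dual tree of $S$. By Lemma 2, §4 applies with $c=c(S)$. The quotient $\Pi\backslash T$ is a single loop, and $\ker\phi$ is generated by the vertex stabilizers. All stabilizers are finitely generated, being fundamental groups of $S$ or of $M$ cut along $S$.

Suppose that $\operatorname{St}(e)=\operatorname{St}(v)$ whenever $v$ is an endpoint of $e$. Since $T$ is connected, all stabilizers then coincide, and so they equal $\ker\phi$. Thus $\ker\phi$ is finitely generated and $\phi$ is fibered by (F), a contradiction.

So there are an edge $e$ and an endpoint $v$ with $\operatorname{St}(e)\subsetneq\operatorname{St}(v)$. The smaller group fixes $e$ and the larger does not. By (2),
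$$w(\operatorname{St}(e))-w(\operatorname{St}(v))\ge1.$$

Now take $G=\Pi_n$. It contains all the stabilizers, and $G\backslash T$ is a cycle with $n$ edges and $n$ vertices. Since $w$ is invariant under conjugation in $\Pi$, Proposition 3 gives
$$n\ \le\ n\,\bigl(w(\operatorname{St}(e))-w(\operatorname{St}(v))\bigr)\ =\ \beta(T)\ \le\ 2^{c(S)}\,(\operatorname{rk}\Pi_n-1).$$
This proves $(*)$, and with it the Theorem. ∎

The companion result of [DFV] on Heegaard genus, proved earlier by Lackenby [La] for closed hyperbolic manifolds, follows as it does there. Let $M_n$ be the cover of $M$ with fundamental group $\Pi_n$, and let $h$ denote Heegaard genus.

**Corollary.** *The class $\phi$ is fibered if and only if $h(M_n)$ is bounded, if and only if $\liminf h(M_n)/n=0$.*

*Proof.* A Heegaard surface carries the manifold, so $\operatorname{rk}\Pi_n\le2h(M_n)$. By $(*)$, $\liminf h(M_n)/n>0$ when $\phi$ is not fibered.

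If $\phi$ is fibered with fiber $S$, then $M_n$ is a mapping torus of $S$. It therefore has a handle decomposition with one 0-handle and $b_1(S)+1$ one-handles. Hence $h(M_n)\le b_1(S)+1$. ∎
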